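\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Liv\v{s}ic problem and neutral saddles]{The Liv\v{s}ic problem for surface diffeomorphisms with neutral saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the smooth Liv\v{s}ic problem for area-preserving surface diffeomorphisms that are hyperbolic away from finitely many neutral saddles with a polynomial principal part. Up to passing to an iterate, this class contains the Gerber--Katok models of pseudo-Anosov maps, Lewowicz's analytic map of the torus, and the smooth Katok maps with a power-law slow-down. We prove that a smooth function is a smooth coboundary exactly when it is annihilated by the periodic measures and by the invariant distributions supported at the saddles.

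Periodic orbits alone suffice if and only if a polynomial attached to each saddle has only real roots. Hence the smooth Liv\v{s}ic theorem holds for the Gerber--Katok models and for Lewowicz's map. For the Katok maps it fails, even if one asks only for a continuous solution.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected surface with an area form $\omega$, and let $f:M\to M$ be a diffeomorphism preserving $\omega$. Throughout, smooth means $C^\infty$, diffeomorphisms are smooth and functions are real. Given $\varphi\in C^\infty(M)$, we ask whether the cohomological equation
\begin{equation}\label{eq:coh}
u\circ f-u=\varphi
\end{equation}
has a smooth solution. Write $\varphi^{(n)}=\sum_{0\le j<n}\varphi\circ f^j$. A necessary condition is that $\varphi$ has \emph{zero periodic data}:
\[
\varphi^{(n)}(z)=0\quad\text{whenever } f^nz=z.
\]
We say that $f$ has the \emph{smooth Liv\v{s}ic property} if this condition is also sufficient.

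Transitive Anosov diffeomorphisms have this property. Liv\v{s}ic \cite{Li} constructed a H\"older solution, and de la Llave, Marco and Moriy\'on \cite{LMM} proved that it is smooth; see also \cite{Jo}. Veech \cite{Ve} treated ergodic automorphisms of tori. Wilkinson \cite{Wi} developed the theory for accessible partially hyperbolic maps, with obstructions of a different kind.

Less is known when hyperbolicity is not uniform. Katok's closing lemma gives a measurable solution \cite{KM}, and H\"older regularity results are available on large sets or in the presence of a Markov structure \cite{BHN,Go,Po}. For expanding circle maps with a neutral fixed point, a Liv\v{s}ic theorem in terms of moduli of continuity appears in \cite{JZZ}.

The classical non-uniformly hyperbolic surface diffeomorphisms lose hyperbolicity at finitely many points only. They include Katok's slowed-down automorphisms \cite{Ka1,PSS}, Lewowicz's map on the boundary of the Anosov diffeomorphisms \cite{Le,LM}, and the smooth models of pseudo-Anosov maps built by Gerber and Katok \cite{GK}. To our knowledge, the smooth Liv\v{s}ic property has been neither proved nor disproved for any of them. We decide it for a class of maps containing examples of all three kinds, and we find the missing obstructions when it fails.

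\subsection{Neutral saddles and almost hyperbolic maps}
For a function $H$ on the plane put $X_H=H_y\partial_x-H_x\partial_y$. For positive integers $m,w$ let
\[
\mu=mw,\qquad \nu=\mu-w-1,\qquad \delta_r(x,y)=(rx,r^wy).
\]
The monomial $x^iy^j$ has \emph{weight} $i+wj$.

\begin{definition}\label{def:saddle}
A fixed point $\sigma$ of $f$ is a \emph{neutral saddle} if there are $m,w$ with $\nu\ge1$ and a chart centered at $\sigma$, with $\omega=dx\wedge dy$, in which
\begin{equation}\label{eq:saddle}
\delta_r^{-1}\circ f\circ\delta_r=\mathrm{id}+r^\nu X_P+O(r^{\nu+1})\quad\text{as }r\to0^+.
\end{equation}
Here $P(x,y)=x^\mu p(y/x^w)$, where $p$ is a real polynomial of degree $m$ with at least one real root and no multiple real root. The saddle is \emph{split} if all roots of $p$ are real.
\end{definition}

For $w=1$, condition \eqref{eq:saddle} says that $f(z)=z+X_P(z)+O(|z|^m)$ with $P$ homogeneous of degree $m\ge3$. For instance, after a rotation, $P=\Im z^m$ gives a split saddle, while $P=xy(x^2+y^2)$ gives one that is not split.

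\begin{definition}\label{def:ah}
We call $f$ \emph{almost hyperbolic} if there are a finite set $S$ of neutral saddles and a continuous field $Q$ of indefinite quadratic forms on $M\setminus S$ such that
\[
v\ne0,\quad Q(v)\ge0\quad\Longrightarrow\quad Q(Df\,v)>0.
\]
\end{definition}

Thus $f$ has a strictly invariant cone field outside $S$. We assume nothing about the behaviour of the cones near $S$, and we do not assume transitivity.

\subsection{Local obstructions}
A distribution $\mathfrak D$ is \emph{invariant} if $\mathfrak D(u\circ f)=\mathfrak D(u)$ for all smooth $u$. Let $\mathcal I_\sigma$ be the space of invariant distributions supported at $\sigma\in S$. Each of them is a finite combination of partial derivatives at $\sigma$.

We say that $\varphi$ is a \emph{formal coboundary} at $\sigma$ if \eqref{eq:coh} can be solved in formal power series at $\sigma$. The space of formal series is the algebraic dual of the space of distributions supported at $\sigma$, and the image of a transposed operator is the annihilator of the kernel. Therefore
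\begin{equation}\label{eq:dual}
\varphi\text{ is a formal coboundary at }\sigma\iff \mathfrak D(\varphi)=0\text{ for all }\mathfrak D\in\mathcal I_\sigma.
\end{equation}

\subsection{Main results}
In the next three theorems $f$ is almost hyperbolic. The first shows that periodic orbits control the equation away from the saddles.

\begin{theorem}\label{thm1}
The map $f$ is topologically transitive. If $\varphi\in C^\infty(M)$ has zero periodic data, then \eqref{eq:coh} has a solution $u\in C^\infty(M\setminus S)$. Every continuous solution on $M\setminus S$ differs from $u$ by a constant.
\end{theorem}

The second gives a complete list of obstructions on the whole surface.

\begin{theorem}\label{thm2}
Let $\varphi\in C^\infty(M)$. Equation \eqref{eq:coh} has a solution $u\in C^\infty(M)$ if and only if
\begin{itemize}
\item $\varphi$ has zero periodic data;
\item $\mathfrak D(\varphi)=0$ for all $\sigma\in S$ and $\mathfrak D\in\mathcal I_\sigma$.
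\end{itemize}
In particular, the smooth coboundaries form a closed subspace of $C^\infty(M)$.
\end{theorem}

The third decides when the local conditions follow from the periodic ones.

\begin{theorem}[dichotomy]\label{thm3}
The map $f$ has the smooth Liv\v{s}ic property if and only if every $\sigma\in S$ is split. If some saddle is not split, and its polynomial has degree $m$, then there are $\varphi_0,\varphi_1,\ldots\in C^\infty(M)$ with zero periodic data such that
\begin{itemize}
\item the Birkhoff sums of $\varphi_0$ are unbounded, so that \eqref{eq:coh} has no continuous solution for $\varphi=\varphi_0$;
\item for $\ell\ge1$ and $\varphi=\varphi_\ell$ there is a solution of class $C^{m\ell-1}$, but none of class $C^{m\ell}$;
\item the $\varphi_\ell$ are linearly independent modulo smooth coboundaries.
\end{itemize}
\end{theorem}

\subsubsection*{The classical examples}
The constructions of Katok and of Gerber and Katok are recalled in Section~\ref{sec:ex}.

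\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}
\item The Gerber--Katok model of any orientation-preserving pseudo-Anosov map of a closed oriented surface of genus at least two has the smooth Liv\v{s}ic property.
\item So does Lewowicz's map of $\R^2/2\pi\Z^2$,
\[
(x,y)\mapsto(2x+y-\sin x,\ x+y-\sin x).
\]
\item Let $q\ge1$ be an integer. The Katok map with slow-down exponent $q/(q+1)$ is smooth, and it admits a smooth function with zero periodic data which is not a continuous coboundary.
\end{enumerate}
\end{corollary}

The failure comes from non-real separatrices. For $H=xy(x^2+y^2)$ we have $X_H\log(x^2+y^2)=2(x^2-y^2)$, so an unbounded function has a smooth coboundary. Most of the work goes into the positive statements.

The local part of the argument has antecedents for vector fields. Smooth local solutions were studied by Roussarie \cite{Ro}. For the Hamiltonian $\Im z^m$, Fr\k{a}czek and Kim \cite{FK} computed the singular terms of integrals across the sectors of the saddle, and showed that all sectors together detect all local obstructions. Proposition~\ref{prop:split} extends this principle to every split saddle. Its proof uses analytic continuation in place of their explicit Beta integrals.

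We do not treat flat slow-downs, dissipative maps, or observables of finite differentiability.

\subsection{Structure of the paper}
Section~\ref{sec:orbits} describes the orbits near a neutral saddle. In Section~\ref{sec:local} we decide when a solution on a punctured neighbourhood extends smoothly across the saddle. Section~\ref{sec:global} constructs the solution on $M\setminus S$ and proves the main results. The Appendix contains the version of Journ\'e's lemma that we need.

\section{Orbits near a neutral saddle}\label{sec:orbits}

In this section and the next, $f$ is an area-preserving germ at $0$ satisfying \eqref{eq:saddle}. A smooth germ is \emph{flat} if its Taylor series at $0$ vanishes. The positive constants $c,C,C_k$ may change from line to line.

\subsection{Preliminary estimates}
We use polar coordinates $z=\delta_\rho(\cos\theta,\sin\theta)$. Then $P=\rho^\mu P_0(\theta)$, where $P_0$ has zeros and all of them are simple. Also $\omega=\rho^w e(\theta)^{-1}d\rho\wedge d\theta$ with $e>0$. By \eqref{eq:saddle}, the image $(\rho_1,\theta_1)$ of $(\rho,\theta)$ satisfies
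\begin{equation}\label{eq:polar}
\begin{split}
\log\rho_1-\log\rho&=\rho^\nu\big(e(\theta)P_0'(\theta)+O(\rho)\big),\\
\theta_1-\theta&=\rho^\nu\big(-\mu e(\theta)P_0(\theta)+O(\rho)\big).
\end{split}
\end{equation}
The right-hand sides are smooth in $(\rho,\theta)$ up to $\rho=0$.

Fix $\alpha>0$ such that $P_0'$ does not vanish within distance $3\alpha$ of a zero of $P_0$. Let $C^\pm$ be the union of the regions $\{\rho>0,\ |\theta-\theta_0|<\alpha\}$ over the zeros $\theta_0$ with $\pm P_0'(\theta_0)>0$.

\begin{lemma}\label{lem:orbit}
There is $0<r_0<1/2$ such that $f$ maps $\overline{C^+}\cap\{0<\rho\le r_0\}$ into $C^+$ and the following holds. If $z_0,\dots,z_n$ is an orbit segment in $\{0<\rho\le r_0\}$ and $\rho_*=\min_j\rho(z_j)$, then
\begin{equation}\label{eq:orbit}
n\le C\rho_*^{-\nu-1},\qquad \|D^kf^n(z_0)\|\le\rho_*^{-C_k}\quad(k\ge1).
\end{equation}
If the segment avoids $C^+$, then $\rho(z_n)\le C\rho_*$.
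\end{lemma}

\begin{proof}
Take $r_0$ small compared with $\alpha$, and use \eqref{eq:polar}. One iterate lowers $\log\rho$ by at least $c\rho^\nu$ in $C^-$, and raises it by at least $c\rho^\nu$ in $C^+$. Outside $C^-\cup C^+$ it moves $\theta$ towards the adjacent component of $C^+$ by an amount comparable to $\rho^\nu$, and changes $\log\rho$ by at most $C\rho^\nu$. In the component of $\overline{C^+}$ around $\theta_0$,
\[
|\theta_1-\theta_0|\le(1-c\rho^\nu)\alpha+C\rho^{\nu+1}<\alpha.
\]

A segment therefore consists of at most three consecutive parts: one in $C^-$, one outside $C^-\cup C^+$, and one in $C^+$. On the middle part, $\sum\rho(z_j)^\nu$ and the variation of $\log\rho$ are bounded. This proves the last assertion, and gives
\[
\Sigma:=\sum_{j<n}\rho(z_j)^\nu\le C\log(1/\rho_*).
\]
The bound on $n$ follows.

In the coordinates $(\log\rho,\theta)$, every derivative of $f-\mathrm{id}$ is $O(\rho^\nu)$. By the chain rule, the quantity $1+\sum_{1\le i\le k}\|D^if^j(z_0)\|^{k/i}$, computed in these coordinates, grows by a factor at most $1+C_k\rho(z_j)^\nu$ when $j$ increases by one. So it is at most $C_ke^{C_k\Sigma}$ for $j=n$. Returning to Cartesian coordinates costs a further power of $\rho_*$.
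\end{proof}

\subsection{Flat equations and a generating Hamiltonian}
The next two lemmas use standard techniques of smooth normal form theory; compare \cite{DRR,Ro}.

\begin{lemma}\label{lem:flat}
For every flat germ $\beta$ there is a flat germ $v$ with $v\circ f-v=\beta$.
\end{lemma}

\begin{proof}
A partition of unity in $\theta$ splits $\beta$ into two flat germs, one vanishing on an angular neighbourhood of $\overline{C^+}$ and the other on one of $\overline{C^-}$. Replacing $f$ by $f^{-1}$ exchanges $C^+$ with $C^-$ and does not change the space of coboundaries of flat germs. So it suffices to treat the first kind.

For small $z\ne0$ let $N(z)\le\infty$ be the first $n\ge0$ with $f^nz\in C^+$. By Lemma~\ref{lem:orbit} the orbit stays in $\{\rho\le r_0\}$ until that time. Put $\beta_n(z)=\beta(f^nz)$ if $n<N(z)$, and $\beta_n(z)=0$ otherwise. At a boundary point $z$ of the relatively closed set $\{N>n\}$, some $f^jz$ with $j\le n$ lies on $\partial C^+$. Necessarily $j=n$, since $f^{j+1}z\in C^+$. Thus $\beta\circ f^n$ vanishes near $z$, and $\beta_n$ is smooth off the origin.

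If $n<N(z)$, then $\rho(f^nz)\le C\rho_*$. Flatness and \eqref{eq:orbit} show that $D^k\beta_n(z)$ is bounded by a constant times any prescribed power of $\rho_*$. We have both $\rho_*\le\rho(z)$ and $\rho_*\le C(n+1)^{-1/(\nu+1)}$. Hence, for all $k$ and $L$,
\[
|D^k\beta_n(z)|\le C_{k,L}\,\rho(z)^L(n+1)^{-2}.
\]
So $v=-\sum_{n\ge0}\beta_n$ is smooth and flat. Since $\beta_0=\beta$ and $\beta_n\circ f=\beta_{n+1}$, it solves the equation.
\end{proof}

\begin{lemma}\label{lem:ham}
There is a smooth germ $H$, equal to $P$ plus terms of higher weight, such that $f$ is the time-one map of $X_H$ near $0$.
\end{lemma}

\begin{proof}
On formal series, $f^*-1$ raises weights by at least $\nu$. Hence $\widehat X=\log f^*$ is a formal vector field with lowest part $X_P$. Each coefficient of $\exp(t\widehat X)^*\omega-\omega$ is a polynomial in $t$ vanishing on $\Z$, and so it is zero. Thus $\widehat X$ has a formal Hamiltonian $\widehat H=P+\cdots$, which is $f$-invariant. By Borel's lemma and Lemma~\ref{lem:flat}, $\widehat H$ is the Taylor series of a smooth $f$-invariant germ $H_1$.

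Let $\psi_t$ be the flow of $X_{H_1}$ and let $g=\psi_{-1}\circ f$. Then $g-\mathrm{id}$ is flat. Also $g$ preserves $H_1$ and $\omega$, so it commutes with $\psi_t$. In the coordinates $(\log\rho,\theta)$, the function $\rho(z)^{-\mu}H_1$ is a submersion with uniform bounds on a disc of fixed radius about $z$. It follows that $g(z)=\psi_{\tau(z)}(z)$, where $\tau$ is smooth off the origin and $\tau=O(\rho^L)$ for every $L$.

Since $|X_{H_1}|\ge c\rho^{\nu+w}$, implicit differentiation bounds each derivative of $\tau$ by a power of $1/\rho$. By interpolation, $\tau$ is smooth and flat at $0$. Commutation gives $X_{H_1}\tau=0$, so the form $(1+\tau)\,dH_1$ is closed. Its primitive $H$ with $H(0)=0$ has time-one map $z\mapsto\psi_{1+\tau(z)}(z)=f(z)$.
\end{proof}

From now on $X=X_H$, and $\psi_t$ denotes the flow of $X$. Let $J\beta=\int_0^1\beta\circ\psi_t\,dt$. Then
\begin{equation}\label{eq:J}
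XJ\beta=JX\beta=\beta\circ f-\beta.
\end{equation}
The operator $J=1+X/2+\cdots$ is invertible on formal series. By Borel's lemma and Lemma~\ref{lem:flat}, every smooth germ $\varphi$ can therefore be written as
\begin{equation}\label{eq:reduce}
\varphi=J\beta+v\circ f-v\quad\text{with $\beta$ and $v$ smooth.}
\end{equation}

\subsection{Passage through a sector}
Near $0$, the set $\{H=0\}\setminus\{0\}$ consists of curves $\theta=\theta_0+O(\rho)$, the \emph{separatrices}. They are alternately incoming (in $C^-$) and outgoing (in $C^+$), and they divide a neighbourhood of $0$ into sectors. By \eqref{eq:orbit}, a forward orbit that stays in a small punctured disc accumulates at $0$. Hence $H$ vanishes on it, and it lies on an incoming separatrix.

Fix a sector. Around compact arcs of its incoming and outgoing sides choose flow boxes with coordinates $(t,h)$ and $(t',h)$, where $h=H$ and $Xt=Xt'=1$. For small $h$ of the sign that $H$ has in the sector, let $T(h)$ be the flow time from $\{t=0\}$ to $\{t'=0\}$. Let $I_\beta(h)$ be the time integral of $\beta$ along this arc, so that $T=I_1$. In these coordinates
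\begin{equation}\label{eq:transit}
f^n(t,h)=(t+n-T(h),h)
\end{equation}
whenever the right-hand side lies in the outgoing box.

\begin{lemma}\label{lem:passage}
As $h\to0$ we have $T\to\infty$ and $hT'/T\to-\nu/\mu$. The inverse function $\mathsf h(s)$ of $T$ tends to zero with all its derivatives as $s\to\infty$. For smooth $\beta$, every derivative of positive order of $I_\beta\circ\mathsf h$ is bounded as $s\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the algebra of functions on a punctured disc that are bounded together with all their derivatives in $(\log\rho,\theta)$. It contains the smooth germs. Taking gradients in these coordinates, put
\[
E=\frac1\mu\,\rho\partial_\rho+\Big(H-\frac1\mu\,\rho\partial_\rho H\Big)\frac{\nabla H}{|\nabla H|^2}.
\]
Then $EH=H$. Since $|\nabla H|\asymp\rho^\mu$, the second term is $O(\rho)$ with all its derivatives. So $E\mathcal B\subset\mathcal B$, and the divergence of $E$ with respect to $\omega$ belongs to $\mathcal B$ and satisfies $\Div E-1=-\nu/\mu+O(\rho)$.

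Extend the coordinates $(t,h)$ along the arcs. Then
\[
\Div(\beta E)=\partial_t(\beta\,Et)+\partial_h(h\beta).
\]
Integrating over $0\le t\le T(h)$ and using $t'=t-T(h)$, we get
\begin{equation}\label{eq:euler}
hI_\beta'=I_{E\beta+(\Div E-1)\beta}+(\beta\,Et)|_{t=0}-(\beta\,Et')|_{t'=0}.
\end{equation}
The last two terms are smooth at $h=0$.

As $h\to0$, the arcs approach the fixed point and spend a bounded time outside any given neighbourhood of it. Hence $T\to\infty$, and \eqref{eq:euler} with $\beta=1$ gives $hT'=(-\nu/\mu+o(1))T$. By induction, \eqref{eq:euler} also gives $(h\partial_h)^kI_\beta=O(T)$ for all $k\ge0$ and $\beta\in\mathcal B$. In particular $(h\partial_h)^k(1/(hT'))=O(1/T)$. Since $d/ds=(hT')^{-1}h\partial_h$, we conclude that
\[
\mathsf h^{(k)}(s)=O(s^{-k}),\qquad (I_\beta\circ\mathsf h)^{(k)}(s)=O(s^{1-k}).\qedhere
\]
\end{proof}

For large $n$, the passages \eqref{eq:transit} form the surface $\Gamma_n\subset\operatorname{graph}f^n$ parametrized by
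\begin{equation}\label{eq:Gamma}
(t,t')\mapsto\big((t,h),(t',h)\big),\qquad h=\mathsf h(n+t-t').
\end{equation}
By Lemma~\ref{lem:passage}, $\Gamma_n$ converges in $C^\infty$ to the product $\Gamma_\infty$ of the two separatrix arcs. In particular, if $a$ lies on the incoming side and $b$ on the outgoing side, then
\begin{equation}\label{eq:link}
\text{there are points $a_n\to a$ in the sector with $f^na_n\to b$.}
\end{equation}

\section{Local solutions on a punctured neighbourhood}\label{sec:local}

In Propositions~\ref{prop:remove} and~\ref{prop:split}, $u$ is smooth on a punctured neighbourhood of $0$, and $\varphi=u\circ f-u$ extends smoothly to $0$. No growth condition is imposed on $u$.

\subsection{Removing the singularity}

\begin{proposition}\label{prop:remove}
If $\varphi$ is a formal coboundary, then $u$ extends smoothly to $0$.
\end{proposition}

\begin{proof}
By Borel's lemma and Lemma~\ref{lem:flat}, $\varphi$ is the coboundary of a smooth germ. Subtracting this germ from $u$, we may assume that $u\circ f=u$.

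By \eqref{eq:link}, a continuous invariant function on a punctured neighbourhood takes a single value on the union of the separatrices. Let $c_0$ be this value for $u$. Since $dH\ne0$ off the origin, $(u-c_0)/H$ is again smooth and invariant there. Repeating the argument gives numbers $c_0,c_1,\dots$. Choose a smooth function $g$ with Taylor series $\sum c_kh^k$. After subtracting $g(H)$, we may assume that $u$ vanishes to infinite order along the separatrices.

Let $z$ be close to $0$, with $h=H(z)\ne0$. Along its orbit $\rho\ge c|h|^{1/\mu}$. By \eqref{eq:orbit}, some iterate $f^nz$ reaches a fixed compact annulus, and $\|D^kf^n(z)\|\le|h|^{-C_k}$. On that annulus every derivative of $u$ is $O(|H|^L)$ for every $L$. As $u=u\circ f^n$ near $z$, we get $D^ku(z)=O(|h|^L)$ for all $k$ and $L$. Thus all derivatives of $u$ tend to zero at the origin, and $u$ extends smoothly.
\end{proof}

\subsection{Split saddles}
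At a split saddle, smoothness across the real separatrices already forces formal solvability.

\begin{proposition}\label{prop:split}
If the saddle is split, then $\varphi$ is a formal coboundary.
\end{proposition}

\begin{proof}
Put $U=Ju$, so that $XU=\varphi$ off the origin. By \eqref{eq:J} and the formal invertibility of $J$, it suffices to show that the Taylor series of $\varphi$ lies in $X\R[[x,y]]$.

Suppose that $\varphi$ is not flat, and let $\varphi_*$ be its part of lowest weight. Write this weight as $j+\nu$, where $j$ may be negative. We prove that $\varphi_*=X_PF$ for a polynomial $F$ of weight $j$. Replacing $U$ by $U-F$ then raises the lowest weight of $XU$, and induction gives the formal solution.

In the half-plane $x>0$ we use the coordinates $x$ and $t=y/x^w$. Then $H=x^\mu\widetilde H(x,t)$, where $\widetilde H$ is smooth up to $x=0$ and $\widetilde H(0,t)=p(t)$. Also
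\[
X=x^{-w}(H_t\partial_x-H_x\partial_t),\qquad \varphi_*=x^{j+\nu}q(t),
\]
where $q$ is a polynomial with
\begin{equation}\label{eq:degq}
\deg q\le\frac{j+\nu}{w}<\frac jw+m-1.
\end{equation}
Call $j$ \emph{resonant} if $j=\mu\ell$ for an integer $\ell\ge0$. If $j$ is not resonant, all terms below that contain $\ell$ are omitted. A direct computation shows that $x^jW(t)+cP^\ell\log x$ is mapped by $X_P$ to $\varphi_*$ if and only if
\begin{equation}\label{eq:ode}
jp'W-\mu pW'=q-c\,p^\ell p'.
\end{equation}
Let $t_1<\dots<t_m$ be the roots of $p$.

\medskip
\textbf{Step 1. A solution of \eqref{eq:ode} near each root.}
In the power series recursion at $t_i$, the $n$-th coefficient of $W$ is multiplied by $p'(t_i)(j-\mu n)$. This factor vanishes only if $j$ is resonant and $n=\ell$. In that case $p^\ell p'$ vanishes at $t_i$ to order exactly $\ell$, so a suitable $c=c_i$ makes the recursion solvable. As $t_i$ is a regular singular point, the series converges. We obtain a solution $W_i$ which is analytic at $t_i$ and continues along the open intervals up to the neighbouring roots.

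\medskip
\textbf{Step 2. The expansion of $U$ near a root.}
Let $R_i=U-x^jW_i(t)-c_iH^\ell\log x$. Then $XR_i$ is $x^{j+\nu+1}$ times a function that is smooth up to $x=0$. We claim that there is a polynomial $g_i$ such that
\begin{equation}\label{eq:expand}
R_i=g_i(H)+o(x^j)\quad\text{as }x\to0^+,
\end{equation}
uniformly for $t$ near $t_i$.

Use $x$ and $s=\widetilde H$ as coordinates on a region $0<x\le x_0$, $|s|\le s_0$. There $h=x^\mu s$ is constant along the flow, and $Xx=x^{\nu+1}\widetilde H_t$ with $\widetilde H_t\ne0$. Integration along a flow line gives
\[
R_i(x,s)=R_i(x_0,hx_0^{-\mu})-\int_x^{x_0}r^jB(r,hr^{-\mu})\,dr,
\]
with $B$ smooth on $[0,x_0]\times[-s_0,s_0]$. Let $A$ be the least non-negative integer with $\mu A>j$. Because $U$ is smooth across the separatrix, the first term is a polynomial in $h$ plus $O(|h|^A)=O(x^{j+1})$.

Write $B(r,s)=\sum_{0\le a<A}B_a(r)s^a+O(|s|^A)$. For $a<A$ we have $j-\mu a\ge0$, and so
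\[
h^a\int_x^{x_0}r^{j-\mu a}B_a(r)\,dr=\mathrm{const}\cdot h^a+O(x^{j+1}).
\]
The remainder contributes at most
\[
Cx^{\mu A}\int_x^{x_0}r^{j-\mu A}\,dr=O\big(x^{j+1}\log(1/x)\big).
\]
This proves \eqref{eq:expand}.

\medskip
\textbf{Step 3. Matching across a sector.}
Over a compact $t$-interval free of roots, $|Xt|\asymp x^\nu$ and $Xx=O(x^{\nu+1})$. A flow line crosses such an interval in time $O(x^{-\nu})$, while $x$ changes by a bounded factor. So $R_i$ changes by $O(x^{j+1})$, and \eqref{eq:expand} holds on both open intervals adjacent to $t_i$. For $t\in(t_i,t_{i+1})$ we obtain
\[
(g_i-g_{i+1})(H)+x^j(W_i-W_{i+1})(t)+(c_i-c_{i+1})H^\ell\log x=o(x^j).
\]
Since $H\sim x^\mu p(t)$, the polynomial $g_i-g_{i+1}$ has no term of degree less than $j/\mu$. If $j$ is not resonant, it follows that $W_i=W_{i+1}$. If $j$ is resonant, it follows that $c_i=c_{i+1}$ and that $W_i-W_{i+1}$ is a constant multiple of $p^\ell$. In both cases $W_1$ continues to a solution $W$ of \eqref{eq:ode}, with $c=c_1$, which is analytic on all of $\R$.

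\medskip
\textbf{Step 4. The solution is a polynomial.}
As $p$ has no non-real root, the linear equation \eqref{eq:ode} has no singular point in the upper or lower half-plane. Hence $W$ extends to an entire function. For large $|t|$ the equation gives $|W'|\le C|W|/|t|+C|t|^C$. By Gronwall's inequality along rays, $W$ has polynomial growth, so it is a polynomial.

If $\deg W=n$, the coefficient of $t^{n+m-1}$ on the left of \eqref{eq:ode} is a non-zero multiple of $j-wn$. The right-hand side has degree at most $j/w+m-1$. Therefore $W=0$ or $wn\le j$, and the left-hand side has degree less than $j/w+m-1$. In the resonant case $p^\ell p'$ has degree exactly $j/w+m-1$, so \eqref{eq:degq} forces $c=0$. Thus $F=x^jW(y/x^w)$ is a polynomial with $X_PF=\varphi_*$.
\end{proof}

\subsection{Saddles that are not split}

\begin{proposition}\label{prop:nonsplit}
If the saddle is not split, there are functions $u_\ell$, $\ell\ge0$, smooth on a punctured neighbourhood of $0$, such that $u_\ell\circ f-u_\ell$ extends to a smooth germ vanishing at $0$. The function $u_0$ is unbounded. For $\ell\ge1$, $u_\ell$ extends to a germ of class $C^{m\ell-1}$ but not of class $C^{m\ell}$.
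\end{proposition}

\begin{proof}
Write $p=p_1p_2$, where $p_1$ has only real roots and $p_2$ is non-constant and positive on $\R$. Let $P=P_1P_2$ be the corresponding factorization, so that $P_2>0$ off the origin.

Every polynomial $x^kq(y/x^w)$ of weight $k\ge\mu$ lies in the ideal $(P_1,P_2)$. Indeed, $p_1$ and $p_2$ are coprime, so $q=a_1p_1+a_2p_2$ with $\deg a_1<\deg p_2$. Both products then have degree at most $k/w$, and this identity can be made homogeneous of weight $k$. Solving weight by weight, we factor the Taylor series of $H$ into two series with lowest parts $P_1$ and $P_2$. By Borel's lemma, $H=GR+F$, where $G$ and $R$ are smooth with these lowest parts and $F$ is flat.

The function $R$ is comparable to a positive power of $\rho$. Hence
\[
X\log R=X_GR+\frac{X_FR}{R}
\]
is smooth. It vanishes at $0$, because all its terms have weight at least $\nu$. Put $u_\ell=H^\ell\log R$. By \eqref{eq:J}, $u_\ell\circ f-u_\ell=J(H^\ell X\log R)$ is smooth and vanishes at $0$.

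Clearly $u_0$ is unbounded. For $\ell\ge1$, the derivatives of $u_\ell$ of order $k$ are $O(\rho^{w(m\ell-k)}\log(1/\rho))$, so $u_\ell\in C^{m\ell-1}$. On the other hand, $u_\ell(0,y)$ is asymptotic to a non-zero multiple of $y^{m\ell}\log|y|$. Taylor's formula excludes this for a function of class $C^{m\ell}$.
\end{proof}

\section{Global solutions}\label{sec:global}

Let $f$ be almost hyperbolic and let $\varphi\in C^\infty(M)$. By \eqref{eq:reduce}, after subtracting a smooth coboundary we may assume that $\varphi=J\beta$ near each saddle. Let $V$ be a union of small disjoint open discs about the points of $S$, such that the results of Section~\ref{sec:orbits} apply on a much larger neighbourhood. Put $K=M\setminus V$. A point outside $S$ leaves $\overline V$ in forward or backward time, so
\begin{equation}\label{eq:cover}
M\setminus S=\bigcup_{n\in\Z}f^n(\Int K).
\end{equation}

\subsection{The first return map}
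The first return map to $K$ has infinitely many branches and unbounded derivatives. We control it through the graphs of its branches, which form a relatively compact family.

Normalize $Q$ to have determinant $-1$ with respect to $\omega$. Then
\begin{equation}\label{eq:Q}
Q(Df\,v)>Q(v)\quad\text{for all }v\ne0.
\end{equation}
This is classical; see \cite{Le,Wo}. Indeed, use unimodular bases in which $Q=2v_1v_2$. Up to sign, $Df$ has positive entries $a,b,c,d$ with $ad-bc=1$. Half of the difference in \eqref{eq:Q} is $ac\,v_1^2+2bc\,v_1v_2+bd\,v_2^2$, which has determinant $bc>0$.

\begin{lemma}\label{lem:sign}
We have $Q(X)>0$ on the outgoing separatrices and $Q(X)<0$ on the incoming ones.
\end{lemma}

\begin{proof}
Take $a,b,a_n$ as in \eqref{eq:link}, and a vector $v$ at $a$ with $Q(v)>0$ and $dH(v)\ne0$. Let $v_n\to v$ be vectors at $a_n$. By \eqref{eq:transit} and $|T'|\to\infty$, the line through $Df^nv_n$ converges to the line through $X(b)$. Hence $Q(X(b))\ge0$. This holds at every point of the separatrix, and $X$ is $f$-invariant, so \eqref{eq:Q} makes the inequality strict. For incoming separatrices use $f^{-1}$ and $-Q$.
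\end{proof}

Fix a Riemannian metric. For each $a\in K$ choose a basis $e_1,e_2$ of $T_aM$ in which $Q=\xi^2-\eta^2$, with all these bases in a compact set. Put $\chi_a(\xi,\eta)=\exp_a(\xi e_1+\eta e_2)$. A \emph{step} is a pair $(a,b)\in K\times K$ such that $a$ has a finite first return time $n\ge1$ to $K$. Its \emph{error} is $\dist(f^na,b)$. The next lemma writes each step in Shilnikov's cross form.

\begin{lemma}\label{lem:cross}
There are $\delta,\vep_0>0$, $\vartheta<1$ and constants $C_k$ with the following property. For each step $(a,b)$ with return time $n$ and error $\vep\le\vep_0$, there is a smooth map $G=(G^1,G^2)$ on the Euclidean disc of radius $\delta$ about $0$ such that
\[
f^n\big(\chi_a(G^1(\xi',\eta),\eta)\big)=\chi_b\big(\xi',G^2(\xi',\eta)\big),\qquad \|DG\|\le\vartheta.
\]
Moreover, $G$ and the function
\[
\Psi(\xi',\eta)=\varphi^{(n)}\big(\chi_a(G^1(\xi',\eta),\eta)\big)-\varphi^{(n)}(a)
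\]
satisfy $\|G\|_{C^k}+\|\Psi\|_{C^k}\le C_k$ for all $k$, and $|G(0)|+|\Psi(0)|\le C_0\vep$.
\end{lemma}

\begin{proof}
Along any sequence of steps with $n\to\infty$, the points $a$ accumulate on compact arcs of incoming separatrices and the points $f^na$ on compact arcs of outgoing ones. Fix flow boxes around slightly longer arcs. For large $n$, the pair $(a,f^na)$ then lies well inside the surface $\Gamma_n$ of one of the sectors. In the parametrization \eqref{eq:Gamma},
\[
\varphi^{(n)}=I_\beta(h)+\int_0^{t'}\beta(s,h)\,ds-\int_0^t\beta(s,h)\,ds,\qquad h=\mathsf h(n+t-t'),
\]
where the integrals are taken in the outgoing and incoming box respectively. By Lemma~\ref{lem:passage}, all derivatives of positive order of this function are bounded uniformly in $n$.

Only finitely many other values of $n$ remain. So, for every step, a piece of $\operatorname{graph}f^n$ centered at $(a,f^na)$ has a uniformly immersive parametrization by a disc of fixed radius. Both the parametrization and the function $\varphi^{(n)}-\varphi^{(n)}(a)$ are uniformly bounded in every $C^k$ on this disc.

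A vector $(v,v')$ tangent to the graph at $(a,f^na)$ satisfies
\begin{equation}\label{eq:gap}
Q(v')-Q(v)\ge c(|v|^2+|v'|^2)
\end{equation}
with a uniform $c>0$. Indeed, this holds on $\Gamma_\infty$ by Lemma~\ref{lem:sign}, hence on $\Gamma_n$ for large $n$. For the other $n$ it follows from \eqref{eq:Q} and compactness.

Write $v=(\xi,\eta)$ and $v'=(\xi',\eta')$ in the charts $\chi_a$ and $\chi_b$. For small $\vep_0$, the continuity of $Q$ and \eqref{eq:gap} give
\[
\xi^2+\eta'^2\le(1-c')(\xi'^2+\eta^2)
\]
with a uniform $c'>0$. Thus $(\xi',\eta)$ are coordinates on the tangent plane, with uniform bounds, and $(\xi,\eta')$ is a contracting function of them. The inverse function theorem now gives $G$ on a disc of uniform radius, together with the $C^k$ bounds. The point $(a,f^na)$ has coordinates of size $O(\vep)$, which gives the last estimate.
\end{proof}

\subsection{Closed chains and stable curves}\label{sec:chains}
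A \emph{chain} is a sequence $(a_j)$ in which each $(a_j,a_{j+1})$ is a step with error $\vep_j\le\vep_0$. Denote the data of this step by $n_j,G_j,\Psi_j$. Consider the equations
\begin{equation}\label{eq:fix}
\zeta_j=\big(G^1_{j+1}(\zeta_{j+1}),\,G^2_{j-1}(\zeta_{j-1})\big)
\end{equation}
for $\zeta_j=(\xi_{j+1},\eta_j)$. A solution gives points $z_j=\chi_{a_j}(G_j^1(\zeta_j),\eta_j)$ with
\begin{equation}\label{eq:shadow}
f^{n_j}z_j=z_{j+1},\qquad \varphi^{(n_j)}(z_j)=\varphi^{(n_j)}(a_j)+\Psi_j(\zeta_j).
\end{equation}
Fix $\lambda>1$ with $\lambda\vartheta<1$. Take weights $\lambda_j\ge1$ with $\lambda_{j\pm1}\le\lambda\lambda_j$, and put $\|\zeta\|^2=\sum\lambda_j^2|\zeta_j|^2$. By Lemma~\ref{lem:cross}, the right-hand side of \eqref{eq:fix} has Lipschitz constant at most $\lambda\vartheta$ on the ball $\|\zeta\|\le\delta$. We use this in two ways.

First let the chain be closed, indexed by $\Z/N\Z$. If $\sum\lambda_j^2\vep_j^2$ is smaller than a uniform constant, the contraction principle gives a solution with
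\begin{equation}\label{eq:close}
\|\zeta\|^2\le C\sum_j\lambda_j^2\vep_j^2.
\end{equation}
The points $z_j$ then lie on a periodic orbit.

Next let $a=a_0\in K$ return to $K$ infinitely often, and let $a_1,a_2,\dots$ be its successive returns. Then $G_j(0)=0$ and $\Psi_j(0)=0$. Take $\lambda_j=\lambda^j$, and replace the undefined term $G^2_{-1}(\zeta_{-1})$ in \eqref{eq:fix} by a small parameter $s$. We get a solution $\zeta(s)$ and a curve $\gamma_a(s)=z_0(s)$ through $a$.

\begin{lemma}\label{lem:stable}
The curves $\gamma_a$ and the functions $s\mapsto\sum_{j\ge0}\Psi_j(\zeta_j(s))$ are defined on a fixed interval about $0$, and are bounded in every $C^k$ uniformly in $a$. The length of $v_a=\gamma_a'(0)$ is bounded above and below, and its image at the $j$-th return to $K$ has length at most $C\lambda^{-j}$.
\end{lemma}

\begin{proof}
The weighted sequence space embeds in $\ell^1$, and termwise multiplication is bounded on it. By the bounds of Lemma~\ref{lem:cross}, the right-hand side of \eqref{eq:fix} and the functional $\sum\Psi_j(\zeta_j)$ are smooth on the open ball, with uniformly bounded derivatives of each order. The fixed point of a uniform contraction of this kind depends smoothly on $s$, with uniform bounds. In particular $|\zeta_j'(0)|\le C\lambda^{-j}$. Finally, the $\eta$-component of $v_a$ equals $1$.
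\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We follow the scheme of \cite{Li,LMM}, using the uniform estimates above.

\medskip
\textbf{Step 1. Transitivity.}
Take two points of $\Int K$ and a smooth closed path in $\Int K$ through both. Recurrent points are dense, by Poincar\'e's theorem. Choose $L$ of them along the path, with consecutive distances $O(1/L)$. Follow the orbit of each until it returns within $1/L$ of its starting point, and then jump to the next one. This is a closed chain with $\sum\vep_j^2=O(1/L)$. By \eqref{eq:close} with $\lambda_j=1$, a periodic orbit passes within $O(L^{-1/2})$ of both given points. Together with \eqref{eq:cover}, this proves transitivity. The uniqueness assertion follows.

\medskip
\textbf{Step 2. A continuous solution.}
Define $u$ on a dense orbit by prescribing one value and using \eqref{eq:coh}. Let $a$ and $f^na$, $n\ge1$, be points of this orbit in $K$ at a small distance $\vep$. The successive returns of $a$ form a closed chain with a single non-zero error $\vep$. Let $\lambda_j=\lambda^{d_j}$, where $d_j$ is the cyclic distance from $j$ to the index of that error. Then \eqref{eq:close} gives $\sum|\zeta_j|\le C\vep$. Since $f^nz_0=z_0$, we have $\varphi^{(n)}(z_0)=0$. By \eqref{eq:shadow},
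\[
|u(f^na)-u(a)|=|\varphi^{(n)}(a)|\le\sum_j|\Psi_j(\zeta_j)|\le C\vep.
\]
So $u$ has a locally Lipschitz extension to $\Int K$. By \eqref{eq:coh} and \eqref{eq:cover}, it extends to a locally Lipschitz solution on $M\setminus S$.

\medskip
\textbf{Step 3. Smoothness along two families of curves.}
Let $D$ be the set of points of $\Int K$ that return to $K$ infinitely often in both time directions. It is dense in $\Int K$. For $a\in D$ we have $\dist(z_j(s),a_j)\to0$, and $u$ is uniformly continuous near $K$. Summing \eqref{eq:shadow} gives
\[
u(\gamma_a(s))=u(a)-\sum_{j\ge0}\Psi_j(\zeta_j(s)).
\]
By Lemma~\ref{lem:stable}, $u\circ\gamma_a$ is bounded in every $C^k$, uniformly in $a$. The same construction with time reversed gives a second family of curves through the points of $D$.

\medskip
\textbf{Step 4. Continuity of the directions.}
Let $a\in\Int K$, and suppose that $b_i\in D$, $b_i\to a$ and $v_{b_i}\to v$. We show that the line through $v$ depends only on $a$.

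Suppose first that the forward orbit of $a$ visits $\Int K$ infinitely often. By Lemma~\ref{lem:stable}, $Df^nv\to0$ along these visits. Any two vectors with this property are proportional, because $f$ preserves $\omega$.

Otherwise some $f^Na$ lies on an incoming separatrix, and its forward orbit stays in $V$. Choose the incoming flow box around this point. Then $h_i=H(f^Nb_i)$ is non-zero and tends to zero. The image of $v_{b_i}$ at the first return to $K$ after time $N$ is bounded. By \eqref{eq:transit}, $T'(h_i)\,dH(Df^Nv_{b_i})$ is bounded. As $|T'(h_i)|\to\infty$, we get $dH(Df^Nv)=0$, which again determines the line.

Thus the tangent lines of the first family extend to a continuous line field on $\Int K$. By \eqref{eq:Q}, $Q(Df^nv_{b_i})$ increases to $0$. Hence $Q(v)<Q(Df\,v)\le0$. In the same way, the second family gives a continuous line field on which $Q>0$. The two fields are therefore transverse.

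\medskip
\textbf{Step 5. Conclusion.}
Reparametrize the curves linearly so that they have unit speed at $s=0$. Lemma~\ref{lem:journe} then shows that $u$ is smooth on $\Int K$. By \eqref{eq:coh} and \eqref{eq:cover}, it is smooth on $M\setminus S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Both conditions are clearly necessary. If they hold, Theorem~\ref{thm1} gives a smooth solution on $M\setminus S$. It extends smoothly to $S$ by \eqref{eq:dual} and Proposition~\ref{prop:remove}. The conditions are given by continuous linear functionals, so they define a closed subspace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
If all saddles are split, the solution from Theorem~\ref{thm1} extends smoothly by Propositions~\ref{prop:split} and~\ref{prop:remove}.

Suppose that $\sigma$ is not split. Multiply the functions $u_\ell$ of Proposition~\ref{prop:nonsplit} by a cut-off function with small support that equals $1$ near $\sigma$. Then $\varphi_\ell=u_\ell\circ f-u_\ell$ extends smoothly to $M$ and vanishes on $S$. Its sums over all other periodic orbits telescope, so it has zero periodic data.

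Since $u_0$ is unbounded, the Birkhoff sums of $\varphi_0$ are unbounded along a dense orbit. By the uniqueness in Theorem~\ref{thm1}, every continuous solution for a finite combination $\sum c_\ell\varphi_\ell$ equals $\sum c_\ell u_\ell$ plus a constant. If $\ell$ is the least index with $c_\ell\ne0$, this function is not of class $C^{m\ell}$. The remaining assertions follow.
\end{proof}

\subsection{The examples}\label{sec:ex}
We recall the construction of \cite{Ka1,GK}. Let $A$ be an orientation-preserving pseudo-Anosov map or hyperbolic toral automorphism, with dilatation $e^\kappa$. Let $S$ be a finite invariant set containing its singular points. Near a point of $S$ with $k$ prongs, take flat coordinates $s=s_1+is_2$, defined up to sign. There $A$ is the time-one map of $\kappa(s_1\partial_{s_1}-s_2\partial_{s_2})$, followed by an isometry preserving both foliations.

For each orbit in $S$ choose an integer $q\ge0$ with $m=k+2q\ge3$. Multiply the vector field by $\Phi(|s|^2)$. Here $\Phi$ is smooth, positive and non-decreasing on $(0,\infty)$, equals $1$ outside a short interval, and is a constant multiple of $r^{1-2/m}$ for small $r$. The resulting map $f$ preserves $\omega=ds_1\wedge ds_2/\Phi$. Along the linearized flow, the derivative of $Q(v)=v_1^2-v_2^2$ is
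\[
2\kappa\big(\Phi\,|v|^2+2\Phi'\,\langle s,v\rangle^2\big)>0,
\]
so the cone condition of Definition~\ref{def:ah} holds.

At a point of $S$ use the chart $z$ given by $|z|^m=|s|^2$ and $k\arg z=2\arg s$. In it, $\omega$ is a constant multiple of $dx\wedge dy$ near $0$, and the Hamiltonian of the slowed flow is
\[
\kappa s_1s_2=\tfrac{\kappa}{2}\,|z|^{2q}\,\Im z^k.
\]
Thus $f$ is smooth. An iterate that fixes all points of $S$ and all their prongs is almost hyperbolic, with $w=1$. A saddle is split exactly when $q=0$.

The \emph{Gerber--Katok model} is obtained by taking for $S$ the singular set and $q=0$. The \emph{Katok map} in Corollary~\ref{cor} is obtained from a toral automorphism with positive eigenvalues, with $S=\{0\}$, $k=2$ and $q\ge1$. Its slow-down exponent is $1-2/m=q/(q+1)$; compare \cite{PSS}.

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (3) follows directly from Theorem~\ref{thm3}.

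For the other parts, suppose that $f^N$ is transitive and has the smooth Liv\v{s}ic property. If $\varphi$ has zero periodic data for $f$, then $\varphi^{(N)}$ has zero periodic data for $f^N$, and so $\varphi^{(N)}=u\circ f^N-u$ with $u$ smooth. The function $\beta=\varphi-(u\circ f-u)$ satisfies $\beta^{(N)}=0$. It is therefore $f^N$-invariant, hence constant, hence zero. So $f$ has the smooth Liv\v{s}ic property too. With Theorems~\ref{thm1} and~\ref{thm3}, this proves (1).

For Lewowicz's map,
\[
Df=\begin{pmatrix}2-\cos x&1\\1-\cos x&1\end{pmatrix}.
\]
All entries of $Df^2$ are positive except at the origin, so $f^2$ satisfies the cone condition with $Q=v_1v_2$ and $S=\{0\}$. At the origin, $f^2$ satisfies \eqref{eq:saddle} with $m=w=2$ and $P=y^2-x^4/12$. This saddle is split, which proves (2).
\end{proof}

\appendix
\section{A regularity lemma}

The following is a variant of Journ\'e's lemma \cite{Jo} in which the curves need not form foliations. We prove it by the compactness method familiar from elliptic regularity.

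\begin{lemma}\label{lem:journe}
Let $O'\subset O\subset\R^2$ be open sets, let $D$ be dense in $O'$, and let $e_1,e_2$ be continuous, pointwise independent unit vector fields on $O'$. Let $u:O\to\R$ be bounded and continuous. Suppose that for $a\in D$ and $i=1,2$ there are curves $\gamma_{a,i}:[-\delta,\delta]\to O$ with $\gamma_{a,i}(0)=a$ and $\gamma_{a,i}'(0)=e_i(a)$. If $\gamma_{a,i}$ and $u\circ\gamma_{a,i}$ are bounded in every $C^k$, uniformly in $a$, then $u\in C^\infty(O')$.
\end{lemma}

\begin{proof}
Fix $k\ge1$ and a closed disc $L\subset O'$, and put $\tau=k+\frac12$. We claim that there are $\gamma\in(0,1)$ and $r_1>0$ with the following property. Let $z\in L$, $r\le r_1$ and $\Lambda\ge1$. Let $q$ be a polynomial of degree at most $k$ whose Taylor coefficients at $z$ are bounded by $\Lambda$, and suppose that $|u-q|\le\Lambda r^\tau$ on $B(z,r)$. Then some polynomial $q'$ of degree at most $k$ satisfies $|u-q'|\le\Lambda(\gamma r)^\tau$ on $B(z,\gamma r)$.

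Suppose that, for a given $\gamma$, this fails along a sequence with $r_n\to0$ and $z_n\to z$. The functions
\[
v_n(\zeta)=\frac{(u-q_n)(z_n+r_n\zeta)}{\Lambda_nr_n^\tau}
\]
are bounded by $1$ on the unit disc. Rescale the curves and their parameters by $r_n$. Those based in $B(0,1/2)$ become $C^1$-close to straight segments with directions $e_1(z)$ and $e_2(z)$. The $(k+1)$-st derivative of $v_n$ along them is $O(r_n^{1/2})$. By interpolation, its first derivative along them is bounded on the parameter interval $[-1/4,1/4]$.

There is $0<c<1/8$, depending only on the angle between $e_1$ and $e_2$ on $L$, with the following property. For rescaled base points $a,b\in B(0,c)$, the first curve through $a$ meets the second curve through $b$ at parameters in $[-1/4,1/4]$ of size $O(|a-b|)$. By density and continuity, the $v_n$ are uniformly Lipschitz on $B(0,c)$.

A subsequence converges uniformly there to a function $v$ which is a polynomial of degree at most $k$ on every chord parallel to $e_1(z)$ or $e_2(z)$. By Lagrange interpolation, $v$ is a polynomial of degree at most $2k$. As $|v|\le1$, it differs from its Taylor polynomial of degree $k$ by at most $C\gamma^{k+1}$ on $B(0,\gamma)$, where $C$ depends only on $k$ and $c$. If $\gamma<c$ is chosen with $C\gamma^{1/2}\le1/2$, this is a contradiction. The claim is proved.

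Now apply the claim repeatedly, starting with $r=r_1$, $q=0$ and $\Lambda=\max\{1,r_1^{-\tau}\sup|u|\}$. At radius $r$ the coefficients change by at most $C(k,\gamma)\Lambda r^{1/2}$. If $r_1$ is small enough, they remain bounded by $\Lambda$, so the iteration continues. Hence $u$ is within $O(r^\tau)$ of a polynomial of degree at most $k$ on every disc $B(z,r)$ with $z\in L$ and $r\le r_1$. By Campanato's characterization of H\"older spaces \cite{Ca}, this implies that $u$ is of class $C^{k,1/2}$ in the interior of $L$. Since $k$ and $L$ are arbitrary, $u$ is smooth on $O'$.
\end{proof}

\end{document}
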